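\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,parskip}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\vth}{\vartheta}
\newcommand{\mc}{\mathcal}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Singular $(p,q)$-parabolic equations for all $\de>0$: well-posedness, optimal Sobolev regularity and the exact rate of stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for
\[ u_t-\Delta_pu-\Delta_qu=\vth u^{-\de}+f(x,u),\qquad u>0, \]
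in a bounded $C^2$ domain, with $1<q<p<\infty$, $\vth>0$ and $f$ locally Lipschitz in $u$. For every $\de>0$ and every bounded nonnegative initial datum we prove that there is a unique weak solution. At positive times it has the boundary behaviour of a stationary solution, and for $\de>1$ it belongs to $W^{1,m}_0$ exactly when $m<(p-1+\de)/(\de-1)$. If $f$ is nonnegative and $q$-subhomogeneous, we show that $\|u(t)/u_\infty-1\|_{L^\infty}=O(e^{-\mu t})$ for all $\mu<\mu_1$. Here $u_\infty$ is the steady state and $\mu_1>0$ is the bottom of the spectrum of the linearized operator, which may be degenerate or singular. The exponent $\mu_1$ is exact, and the estimate can fail at $\mu=\mu_1$.

\medskip
\noindent\textbf{Key words:} $(p,q)$-Laplacian, singular source, infinite energy solutions, regularizing effect, convergence in relative error.

\noindent\textit{Mathematics Subject Classification:} 35K92, 35K67, 35B40, 35B65.
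\end{abstract}

\section{Introduction}
Throughout, $\Om\subset\mathbb R^N$, $N\ge2$, is a bounded domain of class $C^2$ and $Q_T=\Om\times(0,T)$. We study the problem
\[
(P_t)\quad\left\{\begin{aligned}
u_t-\Delta_pu-\Delta_qu&=\vth u^{-\de}+f(x,u),\quad u>0&&\text{in }Q_T,\\
u&=0&&\text{on }\partial\Om\times(0,T),\\
u(\cdot,0)&=u_0&&\text{in }\Om,
\end{aligned}\right.
\]
where $1<q<p<\infty$ and $\de,\vth>0$. Our standing assumption is:
\begin{itemize}
\item[$(f_0)$] $f:\Om\times[0,\infty)\to\mathbb R$ is a Carath\'eodory function, $f(\cdot,0)\in L^\infty(\Om)$, and $f(x,\cdot)$ is Lipschitz on bounded intervals, uniformly in $x$.
\end{itemize}

The stationary theory goes back to Crandall, Rabinowitz and Tartar \cite{CRT}. For the Laplacian, Lazer and McKenna \cite{LM} found that the solution has finite energy only when $\de<3$. For the $(p,q)$-Laplacian the threshold is $2+1/(p-1)$. This is proved by Giacomoni, Kumar and Sreenadh in \cite{GKS1}, together with boundary estimates and H\"older regularity.

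For the parabolic $p$-Laplace equation, Badra, Bal and Giacomoni \cite{BBG} proved existence, uniqueness and stabilization below this threshold, for data that behave near $\partial\Om$ like the steady state. Bougherara and Giacomoni \cite{BG} obtained mild solutions and stabilization results for all $\de>0$, with $f$ nonincreasing in $u$ and data in the uniform closure of the domain of the operator. Existence with rougher data is studied in \cite{BGT,OP}. In particular, Oliva and Petitta \cite{OP} allow integrable initial data and measure sources. They prove uniqueness among finite energy solutions when the nonlinearity is nonincreasing.

The work closest to ours is that of Giacomoni, Kumar and Sreenadh \cite{GKS}. In the subhomogeneous case they assume:
\begin{itemize}
\item[$(f_1)$] $f(x,s)/s^{q-1}$ has a finite nonnegative limit as $s\to\infty$;
\item[$(f_2)$] $f(x,s)/s^{q-1}$ is nonincreasing in $s>0$ for a.e. $x$.
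\end{itemize}
Note that these two conditions together force $f\ge0$. Their Theorems 2.11 and 2.15 give a unique global solution of $(P_t)$, which converges uniformly to the steady state. They require $\de<2+1/(p-1)$ and $u_0\in W^{1,p}_0(\Om)\cap\mc C_\de$, where $\mc C_\de$ is the conical shell defined below, and they give no rate. For larger $\de$, an existence statement for the same data is indicated in their Remark 2.12. Their higher Sobolev integrability theorem for the stationary problem (Theorem 2.8) needs $(p-2)\de<2(p-1)$. Its parabolic counterpart (Corollary 2.14) needs $\de<2+1/(p-1)$ and $\Delta_pu_0+\Delta_qu_0+\vth u_0^{-\de}\in L^\infty(\Om)$.

In this paper we remove these restrictions on $\de$, we allow any bounded $u_0\ge0$ (including $u_0=0$), and we determine the rate of stabilization. We do not know of an earlier determination of this rate for the quasilinear problem.

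Since the energy may be infinite, the usual estimate of $u_t$ is not available. The regularizing effect of B\'enilan and Crandall \cite{BC} (see also \cite{Hau}) relies on homogeneity, which the $(p,q)$-Laplacian lacks. We prove instead that the dissipation in the equation for $u_t$ controls a higher power of $u_t$. This gives $\|u_t\|_{L^r}\le C_r(1+1/t)$ for every finite $r$, and elliptic theory then applies at each time.

For the rate, we compare the equation with its linearization at $u_\infty$, whose coefficients may vanish or blow up where $\na u_\infty=0$. The weighted inequalities that we need are in the spirit of Tak\'a\v c \cite{Tak} and Damascelli and Sciunzi \cite{DS}. Compactness of normalized differences is used in a related elliptic setting by Brasco and Lindgren \cite{BL}. We then pass from $L^2$ to the uniform norm of the relative error by a De Giorgi iteration. The relative error is a familiar quantity for fast diffusion, see \cite{BGV,BF}. The difficulty here is that multiples of $u_\infty$ need not be sub- or supersolutions. Controlling their defect requires a precise description of $u_\infty$ near $\partial\Om$, especially when $\de=1$.

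We do not treat unbounded data, and we do not revisit the blow up criteria of \cite{GKS}.

\section{Main results}
We write $\|\cdot\|_r$ for the norm of $L^r(\Om)$, and integrals without a domain are over $\Om$. The notation $X\simeq Y$ means $cY\le X\le CY$ with positive constants. Set
\[ a(s)=s^{p-2}+s^{q-2},\quad g(s)=sa(s),\quad A(\xi)=a(|\xi|)\xi,\quad G(\xi)=|\xi|^p+|\xi|^q, \]
and $h(x,s)=\vth s^{-\de}+f(x,s)$. Let $d(x)=\operatorname{dist}(x,\partial\Om)$ and $\Om_\rho=\{x\in\Om:d(x)<\rho\}$. We fix $d_0>0$ with $d\in C^2(\overline{\Om_{d_0}})$ and $R_0\ge e\operatorname{diam}\Om$, and put
\[
\varphi_\de(s)=\begin{cases}s&\text{if }\de<1,\\ s\log^{1/p}(R_0/s)&\text{if }\de=1,\\ s^{p/(p-1+\de)}&\text{if }\de>1,\end{cases}
\qquad \om=\frac{\varphi_\de(d)}{d},\qquad
m_\de=\begin{cases}\infty&\text{if }\de\le1,\\ \frac{p-1+\de}{\de-1}&\text{if }\de>1.\end{cases}
\]
Thus $\om\ge c>0$, and for finite $m$ we have $\om\in L^m(\Om)$ if and only if $m<m_\de$. As in \cite{BBG,GKS}, $\mc C_\de$ is the set of measurable functions $z$ with $z\simeq\varphi_\de(d)$ in $\Om$.

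\begin{Definition}
Let $u\in L^\infty(Q_T)\cap C([0,T];L^2(\Om))$ be locally bounded away from zero in $Q_T$, with $u_t\in L^2_{loc}(0,T;L^2(\Om))$ and $\na u\in L^p_{loc}(Q_T)$. We call $u$ a subsolution if $u_t-\dv A(\na u)\le h(x,u)$ in distributions, and a supersolution if the opposite inequality holds. It is a weak solution of $(P_t)$ if it is both, $u(0)=u_0$, and
\begin{equation}\label{bc}
(u-\e)^+\in L^p_{loc}(0,T;W^{1,p}_0(\Om))
\end{equation}
for every $\e>0$. A weak solution that does not depend on $t$ is called a solution of
\[ (P)\qquad -\Delta_pv-\Delta_qv=\vth v^{-\de}+f(x,v),\quad v>0\ \text{ in }\Om,\qquad v=0\ \text{ on }\partial\Om. \]
\end{Definition}
This class contains the finite energy solutions of \cite{GKS}. Our first result requires no growth condition on $f$.

\begin{Theorem}\label{T1}
Let $\de,\vth>0$ and $0\le u_0\in L^\infty(\Om)$. There are $T^*\in(0,\infty]$ and a function $u$ which, for every $T<T^*$, is the unique weak solution of $(P_t)$. If $T^*<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T^*$. Moreover:
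\begin{itemize}
\item[(i)] Ordered data give ordered solutions.
\item[(ii)] $u(t)\in\mc C_\de$ uniformly on compact subsets of $(0,T^*)$, and on compact subsets of $[0,T^*)$ if $u_0\in\mc C_\de$.
\item[(iii)] If $\limsup_{s\to\infty}f(x,s)/s^{p-1}\le0$ uniformly in $x$, in particular under $(f_2)$, then $T^*=\infty$ and $u$ is bounded.
\end{itemize}
\end{Theorem}

Next we give the optimal Sobolev regularity.

\begin{Theorem}\label{T2}
Let $u$ be as in Theorem \ref{T1}, with $u\le M$ in $Q_T$. For $1\le r<\infty$ and $t_0>0$,
\begin{gather}
\|u_t(t)\|_r\le C_r(1+1/t)\quad\text{for a.e. }t\in(0,T),\label{ut}\\
c\,\varphi_\de(d)\le u(t)\le C\varphi_\de(d),\qquad|\na u(t)|\le C\om\quad\text{for }t_0\le t\le T.\label{cone}
\end{gather}
The constants do not depend on $T$, and depend on $u$ only through $M$. Furthermore $u\in C((0,T^*);W^{1,m}_0(\Om))$ for $1\le m<m_\de$. If $\de>1$, then $u(t)\notin W^{1,m_\de}(\Om)$ for every $t\in(0,T^*)$.
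\end{Theorem}
The theorem applies in particular to solutions of $(P)$. Taking $f$ independent of $u$, we see that \cite[Theorem 2.8]{GKS} holds for all $\de>1$ and that its exponent is optimal.

\begin{Theorem}\label{T3}
Assume $(f_2)$. For all $\de,\vth>0$, problem $(P)$ has a unique solution $u_\infty$. For every $0\le u_0\in L^\infty(\Om)$, $u(t)\to u_\infty$ as $t\to\infty$ in $C(\overline\Om)$, in $C^1_{loc}(\Om)$ and in $W^{1,m}_0(\Om)$ for $1\le m<m_\de$.
\end{Theorem}

Now suppose also that $f\ge0$. We shall see that $Z=\{x\in\Om:\na u_\infty(x)=0\}$ is then a null set. Define
\begin{gather*}
b(x)=\limsup_{s\to u_\infty(x)}\frac{f(x,s)-f(x,u_\infty(x))}{s-u_\infty(x)},\\
\mc Q(\phi)=\int_{\Om\setminus Z}DA(\na u_\infty)\na\phi\cdot\na\phi+\int\big(\de\vth u_\infty^{-1-\de}-b\big)\phi^2,\\
\mu_1=\inf\big\{\mc Q(\phi):\ \phi\in W^{1,2}(\Om)\text{ with compact support in }\Om,\ \|\phi\|_2=1\big\}.
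\end{gather*}
Our main result is the following.

\begin{Theorem}\label{T4}
Assume $(f_2)$ and $f\ge0$; this holds under $(f_1)$ and $(f_2)$. Let $\de,\vth>0$ and $0\le u_0\in L^\infty(\Om)$.
\begin{itemize}
\item[(i)] We have $(q-1+\de)\,\vth\,\|u_\infty\|_\infty^{-1-\de}\le\mu_1<\infty$.
\item[(ii)] For every $\mu<\mu_1$ there is $C>0$ such that
\[ |u(x,t)-u_\infty(x)|\le Ce^{-\mu t}u_\infty(x)\qquad\text{for }x\in\Om,\ t\ge1. \]
\item[(iii)] Let $f(x,\cdot)$ be differentiable at $u_\infty(x)$ for a.e. $x$. If $u_0\le\la u_\infty$ for some $\la<1$, or $u_0\ge\la u_\infty$ for some $\la>1$, then
\[ \lim_{t\to\infty}\frac1t\log\|u(t)-u_\infty\|_1=\lim_{t\to\infty}\frac1t\log\Big\|\frac{u(t)}{u_\infty}-1\Big\|_\infty=-\mu_1. \]
\end{itemize}
\end{Theorem}
If $f$ does not depend on $x$, the differentiability in (iii) is automatic, because $|Z|=0$ implies that preimages of null sets under $u_\infty$ are null. Finally, the endpoint cannot be included in (ii).

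\begin{Proposition}\label{endpoint}
For any $\Om,p,q,\de,\vth$ there is $f$ satisfying $(f_0)$, $(f_1)$, $(f_2)$ and the differentiability assumption in (iii), such that the solution with $u_0=2u_\infty$ satisfies $\limsup_{t\to\infty}e^{\mu_1t}\|u(t)-u_\infty\|_1=\infty$.
\end{Proposition}
We do not know whether $\mu=\mu_1$ is always admissible when $f$ is smooth.

\section{Regularity results and inequalities for stationary problems}
For $\xi,\xi'\in\mathbb R^N$, not both zero, let
\[ \mathbb A(\xi,\xi')=\int_0^1DA(\xi+s\xi')\,ds,\qquad \mc M(\xi,\xi')=a(|\xi|+|\xi'|)|\xi'|^2, \]
and set $\mc M(0,0)=0$. The matrix $\mathbb A$ is symmetric. By the standard estimate for each of the two powers, its eigenvalues are comparable to $a(|\xi|+|\xi'|)$. Hence
\begin{equation}\label{mon}
(A(\xi+\xi')-A(\xi))\cdot\xi'\simeq\mc M(\xi,\xi').
\end{equation}
Considering $|\xi'|\ge|\xi|$ and $|\xi'|\le|\xi|$ separately, we also get
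\begin{equation}\label{alg}
|\xi|^{l-1}|\xi'|\le C\mc M(\xi,\xi')+C|\xi|^{l/2}\mc M(\xi,\xi')^{1/2},\qquad l\in\{p,q\}.
\end{equation}
We use the following known results.
\begin{itemize}
\item[(R1)] If $z\in W^{1,p}(B_1)$ is bounded and $-\Delta_pz-\kappa\Delta_qz=\phi\in L^{2N}(B_1)$ with $\kappa\ge0$, then $\|z\|_{C^{1,\alpha}(B_{1/2})}\le C$. Here $\alpha\in(0,1)$ and $C$ depend only on $N,p,q$ and on upper bounds for $\kappa$, $\sup|z|$ and $\|\phi\|_{L^{2N}}$. This is \cite[Theorem 1.1]{Ant} combined with Caccioppoli's inequality.
\item[(R2)] If $z\in W^{1,p}_0(\Om)$, $0\le z\le Cd$ and $0\le-\dv A(\na z)\le Cd^{-\sg}$ with $\sg<1$, then $z\in C^{1,\alpha}(\overline\Om)$ for some $\alpha>0$ \cite[Theorem 1.7]{GKS1}.
\item[(R3)] If $z\in W^{1,p}_{loc}(\Om)$ and $\dv A(\na z)\in L^\infty_{loc}(\Om)$, then $A(\na z)\in W^{1,2}_{loc}(\Om)$ \cite[Theorem 2.1]{CM}.
\end{itemize}

\begin{Lemma}\label{grad}
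Let $z\in W^{1,p}_{loc}(\Om)\cap\mc C_\de$ satisfy $-\dv A(\na z)=\vth z^{-\de}+\phi$ with $\phi\in L^{2N}(\Om)$. Then
\[ |\na z(x)|+d(x)^\alpha[\na z]_{C^\alpha(B_{d(x)/4}(x))}\le C\om(x)\qquad\text{for }x\in\Om. \]
The constant depends on $z$ and $\phi$ only through $\|\phi\|_{2N}$ and the constants in $z\simeq\varphi_\de(d)$.
\end{Lemma}
\begin{proof}
Fix $x$, and put $R=d(x)/2$, $\om=\om(x)$ and $\hat z=z(x+R\,\cdot)/(R\om)$. Then $\hat z\simeq1$ in $B_1$, and
\begin{equation}\label{resc}
-\Delta_p\hat z-\om^{q-p}\Delta_q\hat z=\vth R^{1-\de}\om^{1-p-\de}\hat z^{-\de}+R\om^{1-p}\phi(x+R\,\cdot).
\end{equation}
The factors $\om^{q-p}$ and $R^{1-\de}\om^{1-p-\de}$ are bounded. The last term has norm at most $CR^{1/2}\|\phi\|_{2N}$ in $L^{2N}(B_1)$. Now apply (R1).
\end{proof}

The next proof adapts the argument of D\'iaz and Sa\'a \cite{DiS}, see also \cite{BrF,GKS}, to infinite energy.

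\begin{Lemma}\label{uniq}
Under $(f_2)$, problem $(P)$ has at most one solution in $\mc C_\de$.
\end{Lemma}
\begin{proof}
Let $v_1,v_2$ be two such solutions. They belong to $C^1(\Om)$ by Lemma \ref{grad}. Put $z=v_2+\e$, so that $\phi=(v_1^q-z^q)^+$ has compact support. Test the equation of $v_1$ with $\phi/v_1^{q-1}$, test that of $v_2$ with $\phi/z^{q-1}$, and subtract. Picone's inequality for the exponent $q$, multiplied by $|\na z|^{l-q}$, gives
\[ |\na z|^{l-2}\na z\cdot\na(v_1^q/z^{q-1})\le|\na v_1|^q|\na z|^{l-q},\qquad l\in\{p,q\}, \]
and the same holds with $z$ and $v_1$ exchanged. So on $\{\phi>0\}$ the gradient terms are at least $(|\na v_1|^q-|\na z|^q)(|\na v_1|^{p-q}-|\na z|^{p-q})\ge0$. Therefore
\[ \int\Big(\frac{h(x,v_1)}{v_1^{q-1}}-\frac{h(x,v_2)}{z^{q-1}}\Big)\phi\ge0. \]
The function $h(x,s)/s^{q-1}$ is strictly decreasing in $s$. Moreover $h(x,s)$ itself is decreasing for small $s$, uniformly in $x$. Thus, for small $\rho$ and $\e$, we have $h(x,v_2)\ge h(x,z)$ in $\Om_\rho$, and the integrand is nonpositive there. Discard $\Om_\rho$ and let $\e\to0$. By strict monotonicity, $v_1\le v_2$ outside $\Om_\rho$. Now let $\rho\to0$ and exchange $v_1$ and $v_2$.
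\end{proof}

\emph{In the rest of this section $f\ge0$, and $v\in\mc C_\de$ is a solution of $(P)$.} Then $h(x,v)\ge c>0$. By (R3), $\dv A(\na v)$ vanishes a.e. on $Z=\{\na v=0\}$, so $|Z|=0$. We put $F=|\na v|^{q-2}\na v$.

\begin{Lemma}\label{bdry}
Let $\de\le1$. There are $\rho>0$, $\ga\in(0,1)$ and a locally Lipschitz vector field $\tilde F$ such that in $\Om_\rho$
\[ |\na v|\ge c\,\om,\qquad|F-\tilde F|\le Cd^\ga,\qquad|\dv\tilde F|\le Cd^{\ga-1}+o(1)v^{-\de}, \]
where $o(1)\to0$ uniformly as $d\to0$.
\end{Lemma}
\begin{proof}
Besides the gradient bound, it suffices to find, for $x$ near $\partial\Om$, a Lipschitz field $F_x$ on $B_{d(x)/16}(x)$ with
\begin{equation}\label{Fx}
|F-F_x|\le Cd^\ga,\qquad|\dv F_x|\le o(1)v^{-\de}.
\end{equation}
Indeed, take a Whitney partition of unity $\{\theta_i\}$ subordinate to such balls, with bounded overlap and $|\na\theta_i|\le C/d$. Then $\tilde F=\sum\theta_iF_{x_i}$ has divergence $\sum\theta_i\dv F_{x_i}+\sum\na\theta_i\cdot(F_{x_i}-F)$, and satisfies the stated bounds.

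If $\de<1$, then $v$ is Lipschitz by Lemma \ref{grad}, and $v\in C^{1,\alpha}(\overline\Om)$ by (R2). The gradient bound follows from $v\ge cd$, and we take the constant field $F_x=F(x)$. From now on let $\de=1$, so that $\om^p=\log(R_0/d)$.

\textit{Step (i): the boundary profile.} Let $H(s)=\frac{p-1}ps^p+\frac{q-1}qs^q$, so that $H'(s)=sg'(s)$. For $K>1$ and small $s_0$, define
\[ S_\pm(s)=\int_0^s\frac{d\sg}{H^{-1}\big(\vth\log(s_0/\sg)+K^{\pm1}\log(1/s_0)\mp\sqrt\sg\big)},\qquad0\le s\le s_0. \]
The inverse functions $\psi_\pm$ satisfy
\[ -\big(g(\psi_\pm')\big)'=\frac\vth{\psi_\pm}\pm\frac1{2\sqrt{\psi_\pm}},\qquad g(\psi_\pm')\le C_K\log(1/\psi_\pm). \]
For any increasing profile $\psi$ we have, in $\Om_{d_0}$,
\begin{equation}\label{rad}
-\dv A(\na\psi(d))=-(g(\psi'))'(d)-g(\psi'(d))\Delta d.
\end{equation}
So, if $s_0$ is small in terms of $K$, then $\psi_+(d)$ is a supersolution and $\psi_-(d)$ is a subsolution of $-\dv A(\na z)=\vth/z+f(x,v(x))$ in the respective strips $\{d<S_\pm(s_0)\}$.

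By dominated convergence, $S_\pm(s_0)\sim s_0/H^{-1}(K^{\pm1}\log(1/s_0))$ as $s_0\to0$. Hence
\[ \varphi_1(S_\pm(s_0))/s_0\to\big(\tfrac p{p-1}K^{\pm1}\big)^{-1/p}. \]
Since $v\in\mc C_1$, we can fix $K$ large and then $s_0$ small so that $v\le s_0$ on $\{d=S_+(s_0)\}$ and $v\ge s_0$ on $\{d=S_-(s_0)\}$. Testing in the strips with $(v-\psi_+(d)-\e)^+$ and $(\psi_-(d)-v-\e)^+$ gives $\psi_-(d)\le v\le\psi_+(d)$ near $\partial\Om$.

The arguments of $H^{-1}$ in $S_+$ and $S_-$ are comparable to $\log(1/\sg)$, and their difference is bounded. Hence $S_-(s)\le(1+C/\log(1/s))S_+(s)$. As $\psi_-$ is concave, this yields $\psi_+(d)\le(1+C\om^{-p})\psi_-(d)$. Consequently, near $\partial\Om$,
\begin{equation}\label{prof}
|v-\psi_-(d)|\le Cd\,\om^{1-p},\qquad\psi_-'(d)\simeq\om,\qquad|\psi_-''(d)|\le C\om^{1-p}/d.
\end{equation}

\textit{Step (ii): construction of $F_x$.} Rescale $v$ around $x$ as in Lemma \ref{grad}, and let $\hat A(\xi)=\om^{1-p}A(\om\xi)$. By \eqref{resc},
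\[ 0\le-\dv\hat A(\na\hat v)-\vth\om^{-p}/\hat v\le CR\quad\text{in }B_1. \]
By \eqref{prof}, there is an affine function $P$ with $|\na P|\simeq1$ and $|\hat v-P|\le C\om^{-p}$ in $B_1$. Interpolating with the $C^{1,\alpha}$ bound, we find $|\na\hat v|\simeq1$ in $B_{1/2}$ when $d(x)$ is small. This is the gradient bound.

Let $z\in\hat v+W^{1,p}_0(B_{1/2})$ solve $-\dv\hat A(\na z)=\vth\om^{-p}/\hat v$. By comparison $0\le z\le\hat v$, so (R1) bounds $z$ in $C^{1,\alpha}(B_{1/4})$. Testing the difference of the two equations with $\hat v-z$ gives $\int_{B_{1/4}}|\na(\hat v-z)|^{\max\{p,2\}}\le CR$. By interpolation, $|\na(\hat v-z)|\le CR^{2\ga}$ in $B_{1/4}$ for some $\ga\in(0,1)$. Thus in $B_{1/4}$ we have $|\na z|\simeq1$ and $\operatorname{osc}(z-P)\le C\om^{-p}$.

Difference quotients now give $z\in W^{2,2}_{loc}(B_{1/4})$, and
\[ -D\hat A(\na z):D^2(z-P)=\vth\om^{-p}/\hat v. \]
This equation is uniformly elliptic, with coefficients bounded in $C^\alpha$. Schauder theory \cite[Theorems 9.19 and 6.2]{GT} gives $|D^2z|\le C\om^{-p}$ in $B_{1/8}$. Define $F_x(x+R\,\cdot)=\om^{q-1}|\na z|^{q-2}\na z$. Then $|F-F_x|\le C\om^{q-1}R^{2\ga}$ and $|\dv F_x|\le C\om^{q-1-p}/R\le C\om^{q-p}/v$. This proves \eqref{Fx}.
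\end{proof}

Let $\mc Y_K$ be the set of locally Lipschitz functions $y$ on $\Om$ with $|y|\le Kv$ and $|\na y|\le K\om$. Put $\varrho=|\na v|^{q-2}$ if $q\ge2$, and $\varrho=\om^{q-2}$ if $q<2$. Define
\[ \mc E(y)=\int\big(\mc M(\na v,\na y)+v^{-1-\de}y^2\big),\qquad\mc E_0(y)=\int\big(\varrho|\na y|^2+v^{-1-\de}y^2\big). \]
Then $\mc E_0\le C\mc E$ on $\mc Y_K$. Here and below, constants may depend on $K$. We shall often use the compactly supported cut-off function
\[ \chi_\e=\min\{1,(v/\e-1)^+\}. \]

\begin{Lemma}\label{FK}
There is $\nu>0$ such that every locally Lipschitz $y$ satisfies
\[ \int y^2\le C|\{y\ne0\}|^\nu\mc E_0(y). \]
Every sequence of such functions on which $\mc E_0$ is bounded is relatively compact in $L^2(\Om)$.
\end{Lemma}
\begin{proof}
Let $0<\e<1/2$. We write $n$ for positive exponents independent of $\e$, which may change from line to line. On $\{v\ge\e/2\}$ we have $d\ge c\e^n$. Hence, on this set,
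\[ |A(\na v)|^2\le C\e^{-n_0}|\na v|^\theta\varrho,\qquad\theta=\min\{q,2q-2\}, \]
for some $n_0$. Fix $j\ge1$ with $j\theta\ge n_0+1$. Let $\sg=\e^j$ and $S=\{v\ge\e,\ |\na v|\ge\sg\}$.

By Lemma \ref{grad}, $v$ and $\na v$ oscillate by less than $\sg/2$ on balls of radius $c\e^n$ centred in $\{v\ge\e\}$. So there are functions $\zeta_0,\zeta_1$ with values in $[0,1]$ and Lipschitz constants at most $C\e^{-n}$ such that:
\begin{itemize}
\item on $\{v\ge\e\}$, $\zeta_0=1$ where $|\na v|\le\sg$, and $\zeta_0=0$ where $|\na v|\ge2\sg$;
\item $\zeta_1=1$ on $S$, and $\zeta_1=0$ outside $\{v\ge\e/2,\ |\na v|\ge\sg/2\}$.
\end{itemize}
Put $\psi=\chi_\e\zeta_0y$ and test $(P)$ with $\psi^2$. Since $h(x,v)\ge c$, the Cauchy--Schwarz inequality gives
\[ \int\psi^2\le C\int|A(\na v)|^2|\na\psi|^2\le C\e\,\mc E_0(y)+C\int_{\{v\le2\e\}}y^2+C\e^{-n}\int_Sy^2. \]
For the middle term we used $\zeta_0|A(\na v)||\na\chi_\e|\le C\sg^q/\e\le C$. Now $y=\psi$ outside $S\cup\{v\le2\e\}$, and $\int_{\{v\le2\e\}}y^2\le2\e\,\mc E_0(y)$. Also $\varrho\ge c\e^n$ on the support of $\zeta_1$. Therefore
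\begin{equation}\label{split}
\int y^2\le C\e\,\mc E_0(y)+C\e^{-n}\int(\zeta_1y)^2,\qquad\int|\na(\zeta_1y)|^2\le C\e^{-n}\mc E_0(y).
\end{equation}
By the Faber--Krahn inequality, $\int y^2\le C(\e+\e^{-n}|\{y\ne0\}|^{2/N})\mc E_0(y)$. Optimizing in $\e$ gives the first claim.

If $\mc E_0(y_i)$ is bounded, Rellich's theorem gives a subsequence along which $\zeta_1y_i$ converges in $L^2(\Om)$ for each $\e=1/3,1/4,\dots$. The first inequality of \eqref{split}, applied to differences, shows that this subsequence is Cauchy.
\end{proof}

\begin{Lemma}\label{flux}
For $y\in\mc Y_K$ we have
\begin{equation}\label{hardy}
\int\om^p\,\frac{y^2}{v^2}\le C\mc E(y).
\end{equation}
Moreover, there are $\ga,C>0$, and for each $\eta\in(0,1)$ a constant $C_\eta$, such that
\begin{equation}\label{fl}
k\Big|\int F\cdot\na y\Big|\le C\eta\Big(\mc E(y)+k\int v^{-\de}y\Big)+C_\eta k^2\int_{\{y>0\}}\om^pd^\ga
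\end{equation}
whenever $0<k\le\eta$ and $0\le y\in\mc Y_K$ has compact support.
\end{Lemma}
\begin{proof}
Write $\mc M=\mc M(\na v,\na y)$. For \eqref{hardy} we may assume that $y$ has compact support, by considering $(|y|-\sg)^+$ and letting $\sg\to0$. Test $(P)$ with $y^2/v$. Using $h\ge0$, \eqref{alg} and $|y|\le Kv$, we get
\[ X:=\int G(\na v)\frac{y^2}{v^2}\le2\int\frac{|y|}v|A(\na v)||\na y|\le C\mc E(y)+C\sqrt{X\mc E(y)}. \]
Thus $X\le C\mc E(y)$. It remains to note that $\om^p\le C(G(\na v)+v^{1-\de})$. For $\de>1$ this holds because $v^{1-\de}\simeq\om^p$, and for $\de\le1$ it follows from Lemma \ref{bdry}.

Next, \eqref{alg} and Young's inequality give
\begin{equation}\label{crude}
k|F||\na y|\le C\eta\mc M+C_\eta k^2\om^q\mathbf 1_{\{y>0\}}.
\end{equation}
If $\de>1$, then $\om^{q-p}$ is a positive power of $d$, and \eqref{fl} follows.

Let $\de\le1$. Take a Lipschitz function $0\le\zeta\le1$ which equals $1$ near $\partial\Om$ and vanishes outside $\Om_{\rho/2}$. Write
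\[ F=(1-\zeta)F+\zeta(F-\tilde F)+\zeta\tilde F. \]
The first part has compact support and is handled by \eqref{crude}. In $\Om_\rho$ we have $\mc M\ge c\om^{p-2}|\na y|^2$, so
\[ k\zeta|F-\tilde F||\na y|\le\eta\mc M+C_\eta k^2d^{2\ga}\om^{2-p}\mathbf 1_{\{y>0\}}. \]
We integrate the third part by parts. Since $|\dv(\zeta\tilde F)|\le\eta v^{-\de}+C_\eta d^{\ga-1}$ and $v\simeq d\om$,
\[ k|\dv(\zeta\tilde F)|\,y\le\eta kv^{-\de}y+\eta\,\om^py^2/v^2+C_\eta k^2d^{2\ga}\om^{2-p}\mathbf 1_{\{y>0\}}. \]
Finally $d^{2\ga}\om^{2-p}\le C\om^pd^\ga$, and \eqref{hardy} completes the proof.
\end{proof}

\section{Existence, uniqueness and regularity of the solution to $(P_t)$}
Sub- and supersolutions are bounded, so we may replace $f(x,s)$ by $f(x,\min\{s,M\})$ with $M$ large. Accordingly, in the three lemmas of this section $f$ is bounded and globally Lipschitz in $s$, with constant $L$.

\begin{Lemma}\label{cmp}
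Let $u$ be a subsolution and $w$ a supersolution in $Q_T$, with $u(0)\le w(0)+k$ for some constant $k\ge0$. Assume one of the following:
\begin{itemize}
\item[(a)] $u(x,t)\to0$ as $d(x)\to0$, locally uniformly in $t\in(0,T)$;
\item[(b)] $w\in L^p_{loc}(0,T;W^{1,p}(\Om))$, $\inf w>0$, and $u$ satisfies \eqref{bc} for some $0<\e\le k+\inf w$.
\end{itemize}
Then $u\le w+ke^{Lt}$. If $w$ is continuous and $u\le M$, the differential inequality for $w$ is needed only in $\{w<M+1\}$.
\end{Lemma}
\begin{proof}
We may assume $k>0$. We claim that $y=(u-w-ke^{Lt})^+$ is an admissible test function on compact time intervals. In case (a) it has compact support in $\Om$. In case (b) we have $y=(\max\{u,\e\}-w-ke^{Lt})^+\le(u-\e)^+$, so $y\in L^p_{loc}(0,T;W^{1,p}_0(\Om))$. On $\{y>0\}$ both gradients are in $L^p$ and both right hand sides are bounded. So we can test with $y\min\{1,(jd-1)^+\}$ and let $j\to\infty$, using Hardy's inequality.

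On $\{y>0\}$ we have $h(x,u)-h(x,w)\le Ly+Lke^{Lt}$. The monotonicity of $A$ then gives $\frac d{dt}\int y^2\le2L\int y^2$. Since $y(0)=0$, we get $y=0$. For the last statement, note that $y$ is supported in $\{w\le M\}$.
\end{proof}

\begin{Lemma}\label{barr}
Let $u\le M$ be both a sub- and a supersolution in $Q_T$, $T\le1$, and let \eqref{bc} hold for some $\e\in(0,1)$. Then, for $t_0>0$,
\[ u(t)\ge ct\,\varphi_\de(d)\quad(0\le t\le T),\qquad u(t)\le C(t_0)\varphi_\de(d)+\e\quad(t_0\le t\le T). \]
The constants are independent of $\e$, and depend on $u$ only through $M$. If $u(0)\in\mc C_\de$, then $c\varphi_\de(d)\le u\le C\varphi_\de(d)+\e$ in $Q_T$, with constants that also depend on $u(0)$.
\end{Lemma}
\begin{proof}
\textit{Lower bound.} Let $\zeta\ge0$ be smooth, equal to $1$ near $0$ and to $0$ on $[d_0/2,\infty)$. Take an integer $n\ge2/(q-1)$ and put $\psi(x)=\int_0^{d(x)}\varphi_\de'\zeta^n\,ds$. Then $\psi\in\mc C_\de$, and differentiation gives $|\Delta_p\psi|+|\Delta_q\psi|\le C\psi^{-\de}$. Let $\underline u=\sg t\psi$ or $\underline u=\sg\psi$. For small $\sg>0$,
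\[ \underline u_t-\dv A(\na\underline u)-f(x,\underline u)\le C\psi^{-\de}\le\vth(\sg\psi)^{-\de}\le\vth\underline u^{-\de}. \]
Lemma \ref{cmp}(a) gives both lower bounds.

\textit{Upper bound.} Fix $0<\ga<\min\{1,p-1\}$, with $\ga\le1-\de$ if $\de<1$. Let $\Phi(s)=s-s^{1+\ga}$ if $\de<1$, and $\Phi=\varphi_\de$ otherwise. For small $s$,
\[ \Phi'\ge\tfrac12,\qquad-\Phi''\ge cs^{\ga-1}\Phi',\qquad-(\Phi')^{p-2}\Phi''\ge c\Phi^{-\de}. \]
For large $K$, let $s_K$ be the first point where $K\Phi=M+1$. Then $s_K\to0$ as $K\to\infty$. Put $\Psi=K\Phi$ on $[0,s_K]$ and $\Psi=M+1$ afterwards. This function is concave, so $1\le\Psi'\le(M+1)/s$ on $(0,s_K)$. On this interval, $\Lambda=-(g(\Psi'))'$ satisfies
\[ \Lambda\ge cK^{p-1+\de}\Psi^{-\de},\qquad\Lambda\ge cs^{\ga-1}g(\Psi')\ge c\,s^{\ga-\min\{1,p-1\}}\Psi'. \]
We can therefore fix $K$ so that $s_K<\min\{t_0,d_0\}$ and
\[ \Lambda\ge\Psi'+\|\Delta d\|_{L^\infty(\Om_{d_0})}g(\Psi')+\vth\Psi^{-\de}+\sup|f|\quad\text{on }(0,s_K). \]
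Let $\Psi(\sg)=\e$ and $t_1\in[t_0,T]$. By \eqref{rad}, $\overline u=\Psi(d+\sg+t_1-t)$ is a supersolution in the part of $Q_{t_1}$ where $\overline u<M+1$. It is Lipschitz, $\overline u\ge\e$, and $\overline u(0)=M+1$. Lemma \ref{cmp}(b) gives $u(t_1)\le\Psi(d+\sg)\le\Psi(d)+\e$. If $u(0)\in\mc C_\de$, use instead $\overline u=\Psi(d+\sg)$, with $K$ so large that $\Psi(d)\ge u(0)$.
\end{proof}

We now approximate $(P_t)$. Let $\e\in(0,1)$ satisfy $\vth\e^{-\de}\ge\sup|f|$, and consider
\[ U_t-\dv A(\na U)=\vth\max\{U,\e\}^{-\de}+f(x,U^+),\qquad U=\e\text{ on }\partial\Om,\qquad U(0)=u_0+\e. \]
For $U-\e$, this is a Lipschitz perturbation of the gradient flow of a convex functional in $L^2(\Om)$. By \cite[Chapter III]{Bre} it has a unique global solution $U=U_\e$, which satisfies $U-\e\in L^p(0,T;W^{1,p}_0(\Om))$ and $\sqrt t\,U_t\in L^2(Q_T)$. The map $u_0\mapsto U$ is continuous from $L^2(\Om)$ to $C([0,T];L^2(\Om))$. Testing with truncations gives
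\begin{equation}\label{Ubd}
\e\le U_\e\le\|u_0\|_\infty+1+(\vth+\sup|f|)\,t.
\end{equation}
In particular, the right hand side of the equation equals $h(x,U_\e)$. The next estimate replaces the energy identity.

\begin{Lemma}\label{time}
For $2<r<\infty$ and a.e. $t\in(0,1)$ we have $\|\partial_tU_\e(t)\|_r\le C_r/t$. The constant is independent of $\e$, and depends on $u_0$ only through an upper bound for $\|u_0\|_\infty$.
\end{Lemma}
\begin{proof}
The solutions $z\in W^{1,p}_0(\Om)\cap L^2(\Om)$ of $z-\la\dv A(\na z)=u_0$ satisfy $0\le z\le\|u_0\|_\infty$, and tend to $u_0$ in $L^2(\Om)$ as $\la\to0$. The estimate is stable under this approximation. So we may assume that $u_0\in W^{1,p}_0(\Om)$ and $\dv A(\na u_0)\in L^\infty(\Om)$. Testing with $(\pm(U-U(0))-C't)^+$, for large $C'$, then gives $|U(t)-U(0)|\le C't$. By Lemma \ref{cmp}(b), the quotients
\[ w=\frac{U(\cdot+k)-U}k,\qquad0<k<1, \]
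are bounded in $Q_1$ uniformly in $k$. This bound serves only to justify the computations. The constants below do not depend on it.

Let $M$ be the bound for $U$ in $Q_2$ given by \eqref{Ubd}. Set
\[ D=\int\Big(k^{-2}\mc M(\na U,k\na w)|w|^{r-2}+U^{-\de}|w|^r\Big),\qquad X=\int G(\na U)|w|^r. \]
By convexity, for distinct $s,s'\in(0,M]$,
\[ \frac{s^{-\de}-s'^{-\de}}{s'-s}\ge\frac{s^{-\de}-(2M)^{-\de}}{2M}\ge cs^{-\de}. \]
Testing the equation for $w$ with $|w|^{r-2}w$ and using \eqref{mon}, we therefore obtain
\begin{equation}\label{w1}
\frac d{dt}\int|w|^r+cD\le C\int|w|^r.
\end{equation}

We now bound $D$ from below. By \eqref{alg} and $k|w|\le M$,
\[ J:=\int|A(\na U)||\na w||w|^{r-1}\le CD+C\sqrt{XD}. \]
Note also that $|h(x,U)|\le CU^{-\de}$. Testing the equation for $U$ with $(U-\e)|w|^r$ gives $X\le C\int|U_t||w|^r+CJ+CD$. Hence
\[ X\le C\int|U_t||w|^r+CD. \]
Testing the same equation with $|w|^{r-1}w$ and using Young's inequality, we get
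\[ \int U_t|w|^{r-1}w\le rJ+CD\le\frac12\int|U_t||w|^r+CD. \]
Insert this in \eqref{w1}, multiply by $t^{r+1}$ and integrate over $(0,\tau)$. As $k\to0$, $w\to U_t$ boundedly and a.e. Thus, for a.e. $\tau\in(0,1)$,
\[ \tau^{r+1}\int|U_t(\tau)|^r\le\int_0^\tau\!\!\int\big(C|tU_t|^r-c|tU_t|^{r+1}\big)\le C\tau.\qedhere \]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Lemma \ref{barr}, applied for every $\e$ and on translated time intervals, every weak solution has property (ii). Lemma \ref{cmp}(a) then gives uniqueness and (i).

For existence, first let $f$ be bounded and globally Lipschitz. Lemma \ref{cmp}(b) gives $0\le U_{\e'}-U_\e\le\e'e^{Lt}$ for $\e<\e'$. So $U_\e$ converges uniformly in $Q_1$ to some $u\in C([0,1];L^2(\Om))$ with $u(0)=u_0$. The limit inherits the bounds of Lemmas \ref{barr} and \ref{time}.

These lemmas also bound $h(x,U_\e)-\partial_tU_\e$ in $L^{2N}_{loc}(\Om)$, uniformly in $\e$ and in a.e. $t\in[t_0,1]$. By (R1) and interpolation, $\na U_\e\to\na u$ locally uniformly. Hence $u$ satisfies the equation. Condition \eqref{bc} holds because $(u-\e)^+$ has compact support in $\Om$ and bounded gradient for $t\ge t_0$. Restarting at $t=1/2,1,\dots$ and using uniqueness, we obtain a global solution.

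For general $f$, let $\|u_0\|_\infty\le M_0$ and truncate $f$ at the level $M_0+2$. By \eqref{Ubd}, the truncation is inactive up to a positive time that depends only on $M_0$. This gives the maximal solution and the blow up alternative.

To prove (iii), translate $\Om$ into a slab $\{1<x_1<R\}$ and let $W=K(2R^2-x_1^2)$. Then $-\dv A(\na W)\ge cK^{p-1}$, whereas $h(x,W)\le o(K^{p-1})$ as $K\to\infty$. For large $K$, $W$ is a supersolution with $W\ge u_0$, and so $u\le W$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
By uniqueness, $u$ coincides after any starting time with the solution constructed above, with $f$ truncated at the level $M$. Lemmas \ref{time} and \ref{barr} thus give \eqref{ut} and the first part of \eqref{cone}. For a.e. $t\ge t_0$, Lemma \ref{grad} applies to $u(t)$ with $\phi=f(x,u)-u_t$. Since $u$ is continuous in $L^2(\Om)$, the Arzel\`a--Ascoli theorem extends the resulting bounds to every $t\ge t_0$. It also shows that $t\mapsto u(t)$ is continuous in $C^1_{loc}(\Om)$ and in $C_0(\overline\Om)$.

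If $m<m_\de$, then $\om\in L^m(\Om)$, and continuity in $W^{1,m}_0(\Om)$ follows by dominated convergence. Suppose that $\de>1$ and $u(t)\in W^{1,m_\de}(\Om)$. Then $u(t)\in W^{1,m_\de}_0(\Om)$, and Hardy's inequality gives $\om\simeq u(t)/d\in L^{m_\de}(\Om)$, which is false.
\end{proof}

\section{Asymptotic behaviour of the solution to $(P_t)$}
\subsection{Stabilization}
\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $W\ge u_0$ be the supersolution from the proof of Theorem \ref{T1}. Let $\underline u$ and $\overline u$ be the solutions with data $0$ and $W$. Then $0\le\underline u\le u\le\overline u\le W$. Comparison with time translates shows that $\underline u$ is nondecreasing and $\overline u$ is nonincreasing in $t$.

The bounds \eqref{cone} and those of Lemma \ref{grad} hold for all three solutions, uniformly for $t\ge1$. Hence $\underline u(t)$ and $\overline u(t)$ converge in $C(\overline\Om)\cap C^1_{loc}(\Om)$ to functions in $\mc C_\de$. Integrating the equation over $(t,t+1)$ and letting $t\to\infty$, we see that both limits solve $(P)$. By Theorem \ref{T1}(ii), every solution of $(P)$ lies in $\mc C_\de$. So Lemma \ref{uniq} shows that $(P)$ has exactly one solution $u_\infty$, and $u(t)\to u_\infty$ uniformly. The other convergences follow from the same bounds.
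\end{proof}

\subsection{The exact rate}
From now on we assume $(f_2)$ and $f\ge0$, and write $v=u_\infty$ and $w=u-v$. Uniformly for $t\ge1$, we have $u(t)\simeq v$ and $w(t)\in\mc Y_K$ for some $K$. Let $L$ be a Lipschitz constant of $f$ on $[0,\sup u+2\|v\|_\infty]$. The function $w$ solves
\begin{equation}\label{lin}
w_t-\dv(\mathbb A^t\na w)+(V^t-b^t)w=0,
\end{equation}
where
\[ \mathbb A^t=\mathbb A(\na v,\na w(t)),\qquad V^t=\de\vth\int_0^1(v+sw(t))^{-1-\de}ds,\qquad b^t=\frac{f(x,u(t))-f(x,v)}{w(t)}, \]
with $b^t=b$ where $w(t)=0$. Put
\[ \mc Q^t(\phi)=\int\big(\mathbb A^t\na\phi\cdot\na\phi+(V^t-b^t)\phi^2\big). \]
Test \eqref{lin} with $(|w|-\sg)^+\operatorname{sgn}w$, which has compact support, and let $\sg\to0$ by monotone convergence. We obtain, for a.e. $t>0$,
\begin{equation}\label{L2}
\frac12\frac d{dt}\|w\|_2^2=-\mc Q^t(w),\qquad\mc Q^t(w)\ge c\,\mc E(w)-L\|w\|_2^2.
\end{equation}

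\begin{Lemma}\label{decay}
For every $\mu<\mu_1$ we have $\|w(t)\|_2\le Ce^{-\mu t}$.
\end{Lemma}
\begin{proof}
By \eqref{L2}, it suffices to show that $\mc Q^t(w)\ge\mu\|w\|_2^2$ for large $t$. Otherwise there are $t_j\to\infty$ such that $\phi_j=w(t_j)/\|w(t_j)\|_2$ satisfies $\mc Q^{t_j}(\phi_j)<\mu$. Then $\mc E(w(t_j))\le C\|w(t_j)\|_2^2$, so $\mc E_0(\phi_j)\le C$. By Lemma \ref{FK}, a subsequence converges to some $\phi$ in $L^2(\Om)$, a.e., and weakly in $W^{1,2}_{loc}(\Om\setminus Z)$. We have $\|\phi\|_2=1$, and \eqref{hardy} gives $\int\om^p\phi^2/v^2<\infty$.

By Theorem \ref{T3}, $\mathbb A^{t_j}\to DA(\na v)$ uniformly on compact subsets of $\Om\setminus Z$, and $V^{t_j}\to\de\vth v^{-1-\de}$ pointwise. Moreover $|b^{t_j}|\le L$ and $\limsup b^{t_j}\le b$. Weak lower semicontinuity and Fatou's lemma give $\mc Q(\phi)\le\mu$.

We claim that $\mc Q(\chi_\e\phi)\ge\mu_1\|\chi_\e\phi\|_2^2$ for every $\e>0$.

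\textit{Case (i): $q<2$.} Here $\varrho$ is locally bounded below in $\Om$. So $\chi_\e\phi\in W^{1,2}(\Om)$, and the claim follows from the definition of $\mu_1$.

\textit{Case (ii): $q\ge2$.} Here $a$ is nondecreasing, so $DA(\na v)\le C\mathbb A^t$. Hence the Lipschitz functions $\chi_\e\phi_j$ are bounded in the Hilbert norm
\[ \Big(\int_{\Om\setminus Z}\big(DA(\na v)\na\psi\cdot\na\psi+\psi^2\big)\Big)^{1/2}. \]
By Mazur's lemma, convex combinations of them converge to $\chi_\e\phi$ in this norm. They have a common compact support, and the claim follows.

Finally, as $\e\to0$,
\[ \int_{\Om\setminus Z}\phi^2DA(\na v)\na\chi_\e\cdot\na\chi_\e\le C\int_{\{v<2\e\}}\om^p\frac{\phi^2}{v^2}\to0. \]
Thus $\mc Q(\chi_\e\phi)\to\mc Q(\phi)$, and $\mu_1\le\mc Q(\phi)\le\mu$. This is a contradiction.
\end{proof}

The next estimate is linear in $w$, so it transfers the rate to the relative error without loss.

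\begin{Proposition}\label{smooth}
There is $C>0$ such that $\|w(t+1)/v\|_\infty\le C\|w(t)\|_2$ for all $t\ge1$.
\end{Proposition}
\begin{proof}
\textit{Step (i): an energy inequality.} Fix a sign. For $0<k\le1/2$, put $\la=1\pm k$ and
\[ y=(\pm(u-\la v))^+=(\pm w-kv)^+. \]
After enlarging $K$, we have $y\in\mc Y_K$. The function $\la v$ satisfies
\[ -\dv A(\la\na v)=\la^{p-1}h(x,v)+(\la^{p-1}-\la^{q-1})\dv F. \]
By $(f_2)$ and $f\ge0$, we have $\pm(f(x,\la v)-\la^{p-1}f(x,v))\le0$. So, on $\{y>0\}$,
\begin{align*}
\pm\big(h(x,u)-\la^{p-1}h(x,v)\big)&\le\pm\big(h(x,u)-h(x,\la v)\big)-\vth|\la^{p-1}-\la^{-\de}|v^{-\de}\\
&\le Ly-cv^{-1-\de}y-ckv^{-\de}.
\end{align*}
Test the equation for $\pm(u-\la v)$ with $y^\sg=(y-\sg)^+$. By \eqref{mon},
\[ \frac12\frac d{dt}\int(y^\sg)^2+c\,\mc E(y^\sg)+ck\int v^{-\de}y^\sg\le L\int y^2+Ck\Big|\int F\cdot\na y^\sg\Big|. \]
Apply \eqref{fl} with a small fixed $\eta\le1/2$, and let $\sg\to0$. For $0<k\le\eta$ we obtain
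\begin{equation}\label{en}
\frac d{dt}\int y^2+c\,\mc E(y)\le C\int y^2+Ck^2\int_{\{y>0\}}\om^pd^\ga.
\end{equation}

\textit{Step (ii): iteration.} Translate time so that $[t,t+1]$ becomes $[0,1]$, and let $\beta=\|w(0)\|_2$. By \eqref{L2},
\begin{equation}\label{start}
\sup_{[0,1]}\|w\|_2^2+\int_0^1\mc E(w)\le C\beta^2.
\end{equation}
We may assume $\beta>0$. Put $\kappa=\Lambda\beta$, with $\Lambda$ to be fixed. If $2\kappa>\eta$, the result follows from $|w|\le Kv$. So let $2\kappa\le\eta$, and define
\begin{gather*}
k_j=(2-2^{-j})\kappa,\qquad y_j=(\pm w-k_jv)^+,\qquad E_j=\{y_j(\cdot,t)>0\},\\
I_j=[\tfrac12-2^{-j-2},1],\qquad Y_j=\kappa^{-2}\Big(\sup_{I_j}\int y_j^2+\int_{I_j}\mc E(y_j)\Big).
\end{gather*}
Multiplying \eqref{en} by a cut-off function in time, we get, for $j\ge0$,
\begin{equation}\label{Yj}
Y_j\le C2^j\int_{I_{j-1}}\Big(\kappa^{-2}\int y_j^2+\int_{E_j}\om^pd^\ga\Big).
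\end{equation}
We have $y_j\le|w|$, and $|w|\ge\kappa v$ on $E_j$. So \eqref{hardy} and \eqref{start} give $Y_0+Y_1\le C\Lambda^{-2}$.

On $E_{j+1}$ we have $y_j\ge2^{-j-1}\kappa v$. Hence $\int_{E_{j+1}}v^2\le4^{j+1}Y_j$ at times in $I_j$. Since $v\ge cd$, every measurable $E\subset\Om$ satisfies $|E|\le Cs+Cs^{-2}\int_Ev^2$ for all $s>0$. It follows that $|E_{j+1}|\le C(4^jY_j)^{1/3}$. Write $e_j=\kappa^{-2}\mc E(y_{j+1})$. Lemma \ref{FK} and \eqref{hardy}, applied to $y_{j+1}$, give
\[ \kappa^{-2}\int y_{j+2}^2+4^{-j}\int_{E_{j+2}}v^2\le C(4^jY_j)^{\nu/3}e_j,\qquad\int_{E_{j+2}}\om^p\le C4^je_j. \]
For small $\theta\in(0,1)$ we have $\om^pd^\ga\le C(\om^p)^{1-\theta}(v^2)^\theta$. Put $\nu'=\nu\theta/3$. H\"older's inequality and \eqref{Yj} yield a constant $C_0>1$ such that
\[ Y_{j+2}\le C_0^{j+1}Y_j^{\nu'}Y_{j+1}\qquad\text{whenever }Y_j\le1. \]
Let $\Gamma=C_0^{1/\nu'}$ and $\e_0=(C_0\Gamma)^{-1/\nu'}$. Fix $\Lambda$ so large that $Y_0+Y_1\le\e_0/\Gamma$; this choice does not depend on $t$ or $\beta$. By induction $Y_j\le\e_0\Gamma^{-j}\to0$. Hence $\pm w(1)\le2\Lambda\beta v$.
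\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
\textit{Proof of (i).} Since $DA(\xi)\xi\cdot\xi\le(p-1)G(\xi)$, we have $\mc Q(\chi_\e)<\infty$, and so $\mu_1<\infty$. Let $e=\na v/|\na v|$ outside $Z$. Then
\[ DA(\na v)=a(|\na v|)(I-e\otimes e)+g'(|\na v|)\,e\otimes e,\qquad g'\ge(q-1)a. \]
For $\phi\in W^{1,2}(\Om)$ with compact support, testing $(P)$ with $\phi^2/v$ gives
\begin{align*}
\int\frac{h(x,v)}v\phi^2&=\int a(|\na v|)\Big(2\frac\phi v\na v\cdot\na\phi-\frac{\phi^2}{v^2}|\na v|^2\Big)\\
&\le\int a(|\na v|)(e\cdot\na\phi)^2\le\frac1{q-1}\int DA(\na v)\na\phi\cdot\na\phi.
\end{align*}
By $(f_2)$, $b\le(q-1)f(x,v)/v$. Hence $\mc Q(\phi)\ge(q-1+\de)\vth\int v^{-1-\de}\phi^2$, which proves (i).

\textit{Proof of (ii).} For $t\ge2$, combine Lemma \ref{decay} and Proposition \ref{smooth}. For $1\le t\le2$, use $|w|\le Kv$.

\textit{Proof of (iii).} By (ii), it suffices to prove that $\liminf t^{-1}\log\|w(t)\|_1\ge-\mu_1$. By comparison we may take $u_0=\la v$ with $0<\la\ne1$. Then $u(t)\simeq v$ for all $t\ge0$. Moreover $w$ has a fixed sign, so $z=|w|$ solves \eqref{lin}.

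Let $\phi\in W^{1,2}(\Om)$ be bounded, with compact support. As in Moser's logarithmic estimate, test \eqref{lin} with $\phi^2/(z+\sg)$ and complete the square. This gives
\begin{equation}\label{log}
\frac d{dt}\int\phi^2\log(z+\sg)\ge-\int\mathbb A^t\na\phi\cdot\na\phi-\int(V^t-b^t)\phi^2\frac z{z+\sg}.
\end{equation}
First take $\phi=\chi_\e$. Since $a(|\xi|+|\xi'|)|\xi|^2\le C(G(\xi)+\mc M(\xi,\xi'))$, the right hand side is at least $-C_\e(1+\mc E(w))$. By \eqref{L2}, this is integrable on $(0,t)$. Letting $\sg\to0$, we find that $\log z(t)\in L^1_{loc}(\Om)$ for every $t>0$. In particular $z>0$ a.e.

Now let $\phi$ be as above, with $\|\phi\|_2=1$ and $\mc Q(\phi)<\infty$. Jensen's inequality and \eqref{log}, with $\sg\to0$, give
\[ \log\big(\|\phi\|_\infty^2\|z(t)\|_1\big)\ge\int\phi^2\log z(t)\ge\int\phi^2\log z(1)-\int_1^t\mc Q^s(\phi)\,ds. \]
For $s\ge1$, $\na w(s)$ is uniformly bounded on the support of $\phi$. So there $|\mathbb A^s|\le C(1+a(|\na v|))$. Since $\mc Q(\phi)<\infty$, the function $(1+a(|\na v|))|\na\phi|^2$ is integrable. Moreover $b^s\to b$ a.e., by the differentiability assumption. Dominated convergence gives $\mc Q^s(\phi)\to\mc Q(\phi)$. Hence
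\[ \liminf_{t\to\infty}t^{-1}\log\|w(t)\|_1\ge-\mc Q(\phi). \]
By truncation, bounded functions suffice in the definition of $\mu_1$. This completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{endpoint}]
Let $v$ and $\mu_1$ correspond to the nonlinearity $1$, and let $u_0=2v$. Put $\Theta(s)=\max\{-1,\min\{s,1\}\}$, and choose $\eta_j>0$ with $(\|v\|_\infty+2)\sum\eta_j\le\frac12\min\{1,q-1\}$. For numbers $s_j\in(0,1)$ to be chosen, let
\[ f^j(x,s)=1+\sum_{i=1}^j\eta_i\Theta\big((s-v(x)-s_i)^+\big),\qquad\tilde f^j=f^{j-1}+\eta_j\Theta(s-v(x)),\qquad f=\lim_{j\to\infty}f^j. \]
Each of these functions is bounded, is at least $1/2$, and has $s$-derivative at most $(q-1)/(2s)$. So each satisfies $(f_0)$, $(f_1)$ and $(f_2)$. Each has the steady state $v$, and the corresponding solution stays above $v$. At $s=v(x)$, $\tilde f^j$ has derivative $\eta_j$ and $f$ has derivative $0$. Their exponents are therefore $\mu_1-\eta_j$ and $\mu_1$.

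Suppose that $s_1,\dots,s_{j-1}$ have been chosen. By Theorem \ref{T4}(iii), the solution associated with $\tilde f^j$ satisfies
\begin{equation}\label{slow}
e^{\mu_1t_j}\|u(t_j)-v\|_1>j
\end{equation}
at some time $t_j>j$. For $s\ge v(x)$ we have $|\tilde f^j-f^j|\le s_j$. Testing as for \eqref{L2}, we see that the two associated solutions differ by at most $Ce^{Ct_j}s_j$ in $L^2(\Om)$ at time $t_j$. Choose $s_j$ so small that \eqref{slow} also holds for the solution associated with $f^j$. Since $f\ge f^j$, Lemma \ref{cmp} shows that the solution associated with $f$ satisfies \eqref{slow} for every $j$.
\end{proof}

\end{document}
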